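\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title{Counting bare curves with topological cutoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}

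\begin{abstract}
Ekholm and Shende showed how to perturb the Cauchy--Riemann equation for curves in a Calabi--Yau threefold, with boundary on a Maslov zero Lagrangian, so that the solutions without zero-area components form compact and transversely cut out moduli spaces, also in 1-parameter families. We give a short proof.

The perturbations are supported on disks, and are cut off by functions which see a stable map only up to homeomorphism of its domain. Such functions cannot depend on the moduli of a ghost, so a general position argument replaces the induction on Euler characteristic. Only the unperturbed case of ghost bubble censorship is needed, and we include a proof of it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A sequence of pseudo-holomorphic curves may converge to a stable map which is constant on some irreducible components of its domain. Components of zero symplectic area are called \emph{ghosts}, and a map with no ghosts is called \emph{bare}. In a Calabi--Yau 3-fold one would like to count the bare curves alone. For closed curves this leads to reduced Gromov--Witten invariants in the sense of Zinger \cite{Zinger-reduced}. For curves with boundary it underlies the skein-valued counts of Ekholm and Shende \cite{SOB}.

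Such a count requires the bare solutions to form a closed set. In the absence of multiple covers this follows from \emph{ghost bubble censorship}: a ghost can form only where the rest of the curve has a singularity of codimension at least two \cite{Ionel, Zinger-sharp, Niu, SOB, DW}. Multiple covers force one to perturb the equation, and the perturbation must keep this argument intact. Ekholm and Shende proved that it can. In the statement, \emph{0-generic} means smooth, embedded, and with interior disjoint from the Lagrangian. A \emph{1-generic} family may also have isolated boundary nodes, boundary crossings, and crossings with the Lagrangian; see Definition \ref{def:generic}.

\begin{theorem}[{\cite[Theorem 1.1]{bare}}]\label{main}
Let $X$ be a symplectic Calabi--Yau 3-fold with a compatible almost complex structure $J$, and let $L\subset X$ be a Maslov zero Lagrangian, which may be empty. Given $d\in H_2(X,L)$ and an integer $\chi_{\min}$, let $\bZ$ be the Hofer--Wysocki--Zehnder configuration space of stable maps of class $d$ whose domains, connected or not, have Euler characteristic at least $\chi_{\min}$. Let $\bW\to\bZ$ be the bundle in which $\dbar_J$ takes values. Then $\bW$ has a weighted multi-section $\lambda$ such that:
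\begin{enumerate}
\item for every $u\in\bZ$, $\lambda(u)$ is zero on the ghosts of $u$ and on the preimage of a fixed neighborhood of $L$;
\item the bare solutions of $\dbar_Ju=\lambda(u)$ form a compact set, are transversely cut out, and are 0-generic.
\end{enumerate}
Any two multi-sections produced by the construction are joined by a 1-parameter family satisfying {\rm (1)}. Its bare solutions form a compact, transversely cut out, 1-generic family, and a bare map is a solution exactly when its normalization is.
\end{theorem}

This article gives a new proof, which is completed in Section \ref{sec:main}. As in \cite{bare}, the multi-sections are $\mathrm{sc}^+$ and can be taken arbitrarily small, and $J$ may vary in the family. We do not need $L$ to be locally fixed by an anti-holomorphic involution.

The original proof is an induction on the Euler characteristic. Each perturbation is extended to all curves obtained by attaching ghosts, using a stratification by attaching nodes, a modified gluing map, and modified charts. The extensions are only approximately compatible, and the error must be estimated. They also reach into the necks where ghosts form, so the argument relies on the censorship theorem of \cite{ghost} for perturbed equations. None of these steps occurs here. From \cite{bare} we take only the construction of $\bW\to\bZ$ and its standard properties, which are needed to state the theorem.

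Several ingredients come from earlier work. The plan of combining censorship with general position is that of \cite{SOB,bare}, as is the use of perturbations $V\otimes\alpha$ with $V$ a vector field vanishing near $L$. Multi-valued perturbations supported away from the nodes go back to \cite{FO}. Making a perturbation independent of the moduli of ghosts, so that they drop out of dimension counts, is an idea of Cieliebak and Mohnke \cite{CM}; see \cite{Gerstenberger} for higher genus. The ingredients added here are cutoffs built from the Fr\'echet distance, which give this independence by a formula, and the arguments which compensate for their lack of smoothness.

Xu \cite{Xu} has recently defined reduced invariants of closed curves without censorship, by stratified perturbations of Kuranishi charts. That work does not address Theorem \ref{main}, and leaves open whether its method applies to curves with boundary.

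\begin{remark}
Here, as in \cite{bare}, the last part of Theorem \ref{main} concerns the class of multi-sections constructed in the proof; ours is specified in Definition \ref{def:admissible}. We do not compare the two classes. Nor do we revisit the relation to ordinary Gromov--Witten invariants, which is a separate theorem of \cite{bare}.
\end{remark}

\section{Perturbations that ignore the moduli of ghosts}

This section is informal and is not used later.

\subsection{The difficulty}
Suppose that a perturbation is supported on some disks in the domain, and is switched off on a disk whenever a node or a ghost approaches it. Solutions are then holomorphic near their ghosts, so the unperturbed censorship theorem applies. It remains to show that the singularities it predicts do not occur. The dimension count works even if the perturbation depends on the points where ghosts are attached. It fails if the perturbation depends on the complex structures of the ghosts, which can contribute any number of parameters. A bump function in a chart of $\bZ$ has this defect.

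\subsection{Topological cutoffs}
We instead switch off by a function of the underlying \emph{continuous} map. It measures how well a given holomorphic disk in $X$ can be approximated by the restriction of the map to embedded topological disks. This detects nodes and ghosts, but involves no complex structure on the domain. It also ignores everything near $L$, and so does not distinguish a boundary node from its normalization.

Such a cutoff is only Lipschitz, but that is enough to avoid strata of negative dimension. Once they are avoided, compactness of the bare locus persists under uniformly small changes of the cutoffs. We may therefore smooth the cutoffs at the end, and only then ask for transversality.

\section{Curves, maps, and the configuration space}

\subsection{Stable maps}
We use the terminology of \cite[Section 3]{bare}. Domains may have interior nodes and two kinds of boundary node: hyperbolic (two boundary points identified) and elliptic (an interior point required to map to $L$). Every component has non-negative area, and ghosts are stable curves. The Euler characteristic is that of a smoothing. For a stable map $u\colon S\to X$, we always write
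\[ v\colon \Sigma\to X \]
for its restriction to the normalization of the components of positive area.

We assume $X$ and $L$ compact, or else that Gromov compactness holds. Fix a metric on $X$, and an open neighborhood $N$ of $L$ whose closure lies in a Weinstein neighborhood. By Stokes' theorem, no non-constant holomorphic component lies in $\overline N$.

\begin{definition}
Suppose $v$ is $C^1$. The \emph{branch directions} at $x\in X$ are the vectors $\partial_Jv(p)\in T_xX$ for $p\in v^{-1}(x)$, computed in holomorphic coordinates which are real along $\partial\Sigma$. If $x\in L$, each interior $p$ also contributes the conjugate vector with respect to $T_xL$. The point $x$ is
\begin{itemize}
\item \emph{ordinary} if this list is empty or is a single non-zero vector;
\item a \emph{crossing} if $x\in L$ and the list consists of two vectors, independent over $\C$;
\item \emph{degenerate} otherwise.
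\end{itemize}
\end{definition}

A crossing is thus a double point of the boundary or an interior intersection with $L$, in both cases without tangency. For a bare map, a node lies over a degenerate point or is a boundary node over a crossing.

\begin{definition}\label{def:generic}
A bare map $u$ is \emph{0-generic} if it is an embedding of a smooth domain, $\partial_Ju$ is nowhere zero, and the interior misses $L$. This is an open condition. A 1-parameter family of bare solutions is \emph{1-generic} if all but finitely many members are 0-generic, and each of the others has no degenerate point and one crossing, which is \emph{transverse}. This means that, in the family of solutions through the normalization, the two boundary arcs, or the curve and $L$, pass through each other with non-zero normal speed.
\end{definition}

A solution is \emph{transversely cut out} if the linearization of each branch of the equation which it solves is onto. At a nodal domain we require this already along the nodal stratum.

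\subsection{The configuration space}
Let $T$ be a point or $[0,1]$, and let $J_t$, $t\in T$, be a smooth family of compatible almost complex structures. We write $\bZ_T$ for the parameterized configuration space. We denote its points $(t,u)$ simply by $u$, put $\dbar u=\dbar_{J_t}u$, and let $\M=\dbar^{-1}(0)$. Fix an auxiliary norm $\|\cdot\|$ on $\bW$. We use the following standard facts; see \cite{HWZ,HWZ-GW}, and \cite[Section 4]{bare} or \cite{Jemison} for curves with boundary.

\begin{itemize}
\item[(F1)] The space $\bZ_T$ is metrizable and has sc-smooth partitions of unity. Domains near $S$ are obtained by plumbing at the nodes and varying the complex structure $j$, away from the nodes, in a finite-dimensional family. Convergence implies uniform convergence, also on the necks. If $K\subset S$ is compact and contains no node, restriction to $K$ is sc-smooth with values in the scale $H^{3+m}(K)$. A section supported in $K$ is $\mathrm{sc}^+$ if it is sc-smooth with values in that scale.

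\item[(F2)] The section $\dbar$ is sc-Fredholm of index $\dim T$. The set $\M$ is compact, and has a neighborhood $\mathcal O$ such that $\{u\in\mathcal O:\|\dbar u\|\le1\}$ is relatively compact.

\item[(F3)] Suppose the domains of a sequence in $\bZ_T$ contain a common compact surface $K$, away from nodes and boundary, on which the complex structures converge smoothly and the maps converge in $H^3$ to an immersion. If the maps are holomorphic outside a fixed compact subset of the interior of $K$, then a subsequence converges in $\bZ_T$.
\end{itemize}

Statement (F3) is Gromov compactness, applied to the holomorphic parts as curves with free boundary \cite{IS}. Exponential decay on the necks turns Gromov convergence into convergence in $\bZ_T$, just as for $\M$.

\section{Basic perturbations}

\subsection{Perturbing on sheets}
Let $\D$ be the closed unit disk.

\begin{definition}
A \emph{box} is a coordinate region $B=\{(z,y)\in\C\times\R^4:|z|\le1,\ |y|\le1\}$ in $X\setminus\overline N$, together with an integer $k\ge1$. Let $\bU_B\subset\bZ_T$ be the set of $u$ for which $u^{-1}(B)$ consists of $k$ disjoint closed disks, the \emph{sheets}, with the following properties. Each sheet lies on a component of positive area, contains no node, satisfies $|y\circ u|<1$, and is mapped $C^1$-diffeomorphically onto $\D$ by $z\circ u$.
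\end{definition}

By (F1), $\bU_B$ is open. On a sheet $D$, let $h$ be the harmonic function with boundary values $\operatorname{Re}(z\circ u)$. By the Rad\'o--Kneser theorem \cite[Section 3.1]{Duren}, $\dbar h$ has no zeros in the interior of $D$.

Choose smooth vector fields $V_1,V_2,\dots$ with compact support in $B'=\{|z|<\frac12,\ |y|<1\}$, whose span is $C^5$-dense among such fields, scaled so that $\|V_n\|_{C^n}\le1$. A sequence $(a_n)\in\ell^1$ defines the smooth field $\sum a_nV_n$. Thus an element $c$ of the separable Banach space $E_B=(\ell^1)^k$ defines fields $V^1,\dots,V^k$. For $u\in\bU_B$ with ordered sheets $D_1,\dots,D_k$, set
\[
\nu_B(u)c=(V^a\circ u)\otimes_\C\dbar h\quad\text{on }D_a,\qquad \nu_B(u)c=0\quad\text{elsewhere}.
\]
This depends only on $t$ and on the restriction of $(u,j)$ to the ordered sheets.

\begin{lemma}\label{l:scplus}
Near a smooth map in $\bU_B$, the section $\nu_B(\cdot)c$ is $\mathrm{sc}^+$, and $\|\nu_B(u)c\|\le C|c|$. For $u\in H^5$, the form $\nu_B(u)c\in H^5$ is a $C^2$ function of $(t,j,u,c)$.
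\end{lemma}

\begin{proof}
Work on a disk slightly larger than a sheet. Let $K$ be a compact subset of the interior of the sheet which contains $\{|z\circ u|\le\frac12\}$ for all nearby $u$. Composition with a smooth vector field is smooth on each $H^{3+m}$, so only $h|_K$ needs attention. Put $f=z\circ u$ and $g=f^{-1}|_\D$.

First, $h|_K\in C^l(K)$ is a smooth function of $j$ and $g\in C^1(\D)$, for every $l$. Indeed, $h\circ g$ solves the Dirichlet problem on $\D$ for the conformal structure $g^*j$, with boundary values $\operatorname{Re}z$. The coefficients of this problem depend smoothly on $(j,g)$ in $C^0$, so by Lax--Milgram the solution does so in $H^1$. Let $\zeta$ be a holomorphic coordinate depending smoothly on $j$, and $\psi$ a radial mollifier with small support. For $p\in K$ the mean value property gives
\[
h(p)=\int_\D\psi\bigl(\zeta(p)-\zeta\circ g\bigr)\,(h\circ g)\,\bigl|\det d(\zeta\circ g)\bigr|,
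\]
and the claim follows.

Second, $f\mapsto g$ is sc-smooth for the scale $C^{1+m}\supset H^{3+m}$. It is continuously differentiable as a map $C^2\to C^1$, with derivative $\dot g=-(df\circ g)^{-1}(\dot f\circ g)$, and this expression is continuous $C^{2+m}\times C^{1+m}\to C^{1+m}$. So inversion is $\mathrm{sc}^1$, in any number of variables. The pair $(g,\dot g)$ is the restriction to $\D\times0$ of the inverse of
\[(p,\dot p)\mapsto\bigl(f(p),\,df(p)\dot p+\dot f(p)\bigr).\]
Hence the tangent map is again an inversion, and sc-smoothness follows by induction.

The chain rule and (F1) give the first assertion. The second holds because an sc-smooth map is $C^2$ from level two to level zero.
\end{proof}

\subsection{Topological cutoffs}
Given a stable map $u\colon S\to X$, open each node into a cylinder, a strip, or a boundary collar, on which the map is constant. This gives a continuous map $u^\sharp\colon S^\sharp\to X$ of a compact topological surface. If $u_n\to u$, then by (F1) $u_n^\sharp\to u^\sharp$ uniformly, after suitable homeomorphisms $S_n^\sharp\cong S^\sharp$.

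\begin{definition}
Consider functions $F(t,f)$, where $t\in T$ and $f$ is a continuous map from a compact surface to $X$. We call $F$ \emph{topological} if it is Lipschitz in $t$ and in the uniform distance, and depends on $f$ only through its restriction to $f^{-1}(X\setminus\overline N)$, up to homeomorphism. Then $F(t,u^\sharp)$ is a continuous function on $\bZ_T$, which we also call topological.

A \emph{cutoff} for a box $B$ is a continuous function $\rho\colon\bZ_T\to[0,1]$ which agrees near $\M$ with a topological function. We also require that its support lie in the open subset of $\bU_B$ where Lemma \ref{l:scplus} applies, with a uniform constant $C$, and that $\{u\in\operatorname{supp}\rho:\|\dbar u\|\le1\}$ be relatively compact.
\end{definition}

\begin{lemma}\label{l:cutoff}
Let $(t_0,u_0)\in\M$, and let $S'$ be a non-constant component of $u_0$. There are a box $B$ and a cutoff $\rho$ such that $\rho(u_0)>0$ and $S'$ contains a sheet. The support of $\rho$ can be taken to lie over any neighborhood of $t_0$.
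\end{lemma}

\begin{proof}
Choose a point of $u_0(S')\setminus\overline N$ which is not the image of a node, ghost, or critical point. Two holomorphic branches either coincide or meet in isolated points \cite[Section 2.4]{MS}. So, after moving the point slightly along $u_0(S')$, all branches of $u_0$ through it coincide. Choose coordinates on a small region $B_3=\{|z|\le3,\ |y|\le3\}$ around it, such that $\iota(z)=(z,0)$ is holomorphic and $u_0^{-1}(B_3)$ consists of $k$ disks, each mapped isomorphically onto the image of $\iota$. This defines a box $B\subset B_3$.

For a continuous map $f$ of a compact surface, let $\delta(f)$ be the infimum of the $s>0$ with the following property:
\begin{quote}
there is a topological embedding $\phi$ of $k$ disjoint copies of $\{|z|\le3\}$ into the surface, such that $f\circ\phi$ is $s$-close to $\iota$, and outside the image of $\phi$ the map $f$ stays within distance $s$ of $X\setminus B_3$.
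\end{quote}
This local version of the Fr\'echet distance is 1-Lipschitz, and $\delta(u_0^\sharp)=0$. For $\epsilon<\operatorname{dist}(B_3,\overline N)$, the function
\[
F=\max\{0,\ \epsilon-\delta-|t-t_0|\}
\]
is topological.

We claim that if $(t_0,u)\in\M$ and $\delta(u^\sharp)=0$, then $u\in\bU_B$. Inside the interior of $B_3$ the image of $u$ lies in $\{y=0\}$, so $z\circ u$ is holomorphic there. Choose $R\in(1,2)$ such that $\iota(\{|z|=R\})$ avoids the images of nodes, ghosts, and critical points. Then $Y=(u^\sharp)^{-1}\bigl(\iota(\{|z|\le R\})\bigr)$ is a compact surface. Take $\phi$ with $s$ very small, so that its image contains $Y$. Let $Y'$ be the part of $Y$ in one of the $k$ disks. We regard $Y'$ as a subset of the plane, on which $z\circ u^\sharp$ is close to the identity. It contains $\D$.

Each boundary circle of $Y'$ covers $\{|z|=R\}$. It therefore winds around $0$, and does so once, being simple. Each component of $Y'$ has boundary, so by holomorphicity it maps onto $\{|z|\le R\}$, and hence meets $\D$. Thus $Y'$ is connected, contains $0$, and has all its boundary circles winding around $0$. So $Y'$ is a disk, on which $z\circ u^\sharp$ has degree one. The corresponding part of $S$ is a disk, mapped isomorphically, with trees of constant spheres attached. Stability excludes the trees, and the claim follows.

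Thus $\delta+|t-t_0|$ is positive on the compact set $\M\setminus\bU_B$. Take $\epsilon<1$ smaller than its minimum there. Then $\M\cap\{\delta+|t-t_0|\le\epsilon\}$ is a compact subset of $\bU_B$. Let $\beta\colon\bZ_T\to[0,1]$ be continuous and equal to $1$ near this set. If its support is small enough, $\rho=\beta F$ is a cutoff by (F2) and Lemma \ref{l:scplus}.
\end{proof}

\subsection{The perturbed equation}
Let $B_i$ be finitely many boxes, with cutoffs $\rho_i$. Write $k_i$, $\nu_i$, $E_i$ for the associated data, and $E=\bigoplus E_i$. Functions $\mu=(\mu_i)$ \emph{cover} a subset of $\bZ_T$ if, for each $u$ in it, every component of positive area contains a sheet over some $B_i$ with $\mu_i(u)>0$. For continuous $\mu$ this is an open condition on $u$, and on a compact set it persists under uniformly small changes of $\mu$.

By Lemma \ref{l:cutoff} and compactness, we can choose the boxes so that $\rho=(\rho_i)$ covers $\M$. For $r>0$, consider all equations
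\begin{equation}\label{eq:thick}
\dbar u=\sum_{i:\ \rho_i(u)>0}\nu_i(u)c_i,\qquad |c_i|<r,
\end{equation}
with any orderings of the sheets. Define
\[
\K=\text{the closure of the set of \emph{bare} maps which solve one of the equations \eqref{eq:thick}}.
\]

\begin{lemma}\label{l:system}
For all small $r$ the following hold.
\begin{enumerate}
\item The set $\K$ is compact and covered by $\rho$, and on it each $\rho_i$ agrees with its topological function.
\item If a bare map $u$ solves \eqref{eq:thick}, and $u'\in\bZ_T$ is obtained from $u$ by creating or normalizing boundary nodes, then $\rho(u')=\rho(u)$, and $u'$ solves \eqref{eq:thick} with the same $c_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
A solution of \eqref{eq:thick} lies in $\M$ or in the support of some $\rho_i$, and has $\|\dbar u\|=O(r)$. So for small $r$ the solutions form a relatively compact set, which shrinks to $\M$ as $r\to0$. This gives (1).

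For (2), take $u_n$ and $u_n'$ with $r_n\to0$. After passing to a subsequence, $u_n\to u\in\M$, and the boxes occurring in \eqref{eq:thick} do not depend on $n$. Apply (F3) to $u_n'$, with $K$ a neighborhood of the sheets of $u$ over these boxes. A subsequence of $u_n'$ converges, and the limit is holomorphic. So for small $r$, both $u$ and $u'$ in (2) lie in the region where the $\rho_i$ are topological. They agree outside $N$, and hence have the same cutoffs and the same sheets.
\end{proof}

We call the data $(B_i,\rho_i,r)$, with $r$ this small, a \emph{system}. A \emph{perturbation datum} for the system is a pair $(\mu,e)$. Here the $\mu_i\colon\bZ_T\to[0,1]$ are continuous and vanish wherever $\rho_i$ does, and $e\colon T\to E$ is a smooth map into a finite-dimensional subspace, with $|e_i|<r$. It defines
\begin{equation}\label{eq:lambda}
\lambda_{\mu,e}(u)=\sum_i\mu_i(u)\,\nu_i(u)\,e_i(t).
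\end{equation}
This has $\prod k_i!$ local branches of equal weight, one for each choice of orderings; terms with $\mu_i(u)=0$ are read as zero. By a \emph{solution of $(\mu,e)$} we mean a solution of $\dbar u=\lambda_{\mu,e}(u)$ for some branch. Three properties are immediate:
\begin{itemize}
\item $\lambda_{\mu,e}$ is supported on sheets, so it satisfies Theorem \ref{main}(1);
\item if $\mu$ is sc-smooth, then $\lambda_{\mu,e}$ is an $\mathrm{sc}^+$ multi-section;
\item every bare solution lies in $\K$, and $\K$ does not depend on $(\mu,e)$.
\end{itemize}

\section{Transversality and genericity}

\subsection{Universal moduli spaces}
Fix a set $I$ of boxes, a compact surface $\Sigma$, and a finite set $P\subset\Sigma$. Let $\dim P$ count the interior points twice and the boundary points once. Consider triples $(t,j,v)$, where $j$ ranges over a local slice for the moduli of $(\Sigma,P)$, and $v\colon(\Sigma,\partial\Sigma)\to(X,L)$ is an $H^5$ map with $k_i$ ordered sheets over $B_i$ for each $i\in I$. We require every component of $\Sigma$ to contain a sheet.

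The \emph{jet} of $v$ at $P$ is $(v(p),\partial_Jv(p))_{p\in P}$; at boundary points we use the tangential derivative, which lies in $TL$. Let $Y$ be a submanifold of the space of jets, depending smoothly on $t$. As usual, unstable components are stabilized by extra points of $P$ constrained to local transversals, which does not change the index below. Put
\[
\cT=\Bigl\{(t,j,v,c):\ \dbar v=\sum_{i\in I}\nu_i(v)c_i,\ \text{and the jet of $v$ lies in $Y$}\Bigr\}.
\]
The next lemma is the usual 1-jet transversality argument; compare \cite{OZ}. The sheets play the role of injective points.

\begin{lemma}\label{l:universal}
The space $\cT$ is a $C^2$ Banach manifold, and $(t,j,v,c)\mapsto c$ is a Fredholm map of index $\dim T+\dim P-\codim Y$.
\end{lemma}

\begin{proof}
Solutions are smooth by elliptic bootstrapping. Let $\Omega=\bigcup_{i\in I}v^{-1}(B_i')$, and let $W$ be the $H^4$-closure of the smooth forms with compact support in $\Omega$. The linearization in $(v,c)$ is
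\[
(\xi,\dot c)\longmapsto D\xi-Q\xi-\sum\nu_i(v)\dot c_i .
\]
Here $D$ is a real linear Cauchy--Riemann operator, and $Q$, the derivative of the perturbation, is compact with values in $W$. Each sheet is embedded and has its own vector field, and $\dbar h\neq0$. So the last term ranges over a dense subspace of $W$.

We must show that the linearization together with the jet of $\xi$ is onto. Its range is closed, so it suffices to find, for any smooth form $\alpha$, a section $\xi$ with prescribed jet and $D\xi-\alpha\in W$. Solving formally at $P$ gives a smooth $\xi_0$ with this jet such that $D\xi_0-\alpha$ vanishes to second order at $P$. Twisting the bundle by $\mathcal O(-2P)$ turns $D$ into a Cauchy--Riemann operator $W^{1,4}\to L^4$ with bounded zeroth order term. Since $\Omega$ meets every component, unique continuation for the adjoint \cite[Section 2.3]{MS} shows that the cokernel is spanned by smooth forms with compact support in $\Omega\setminus P$. Hence there is $\xi_1$, vanishing to second order at $P$, such that $D(\xi_0+\xi_1)-\alpha$ is such a form. By elliptic regularity $\xi_1$ is smooth, and we take $\xi=\xi_0+\xi_1$. The index follows from (F2).
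\end{proof}

\subsection{Sard's theorem with Lipschitz coefficients}

\begin{lemma}\label{l:sard}
Let $\pi=(\pi_i)\colon\cT\to\bigoplus E_i$ be a $C^1$ Fredholm map of negative index on a second countable Banach manifold. Let $a_i\colon\cT\to(0,\infty)$ and $b_i\colon\cT\to E_i$ be locally Lipschitz, with $b_i$ taking values in a finite-dimensional subspace. Then $\Phi=(a_i\pi_i+b_i)$ has meager image.
\end{lemma}

\begin{proof}
By the local normal form of Fredholm maps \cite{Smale}, $\cT$ is covered by countably many closed sets $A$ such that $\pi|_A$ is proper and $\pi$ is transverse near $A$ to some finite-dimensional subspace $F$. We may assume that $a_i^{\pm1}$ and $b_i$ are bounded on $A$. Then $\Phi|_A$ is proper, so $\Phi(A)$ is closed.

Given any point $e$, enlarge $F$ to a finite-dimensional subspace of the form $\bigoplus F_i$ which contains $e$ and the values of the $b_i$. Then $\Phi^{-1}(F)=\pi^{-1}(F)$. Near $A$ this is a manifold of dimension less than $\dim F$, so its locally Lipschitz image has measure zero in $F$. Hence $e$ is not an interior point of $\Phi(A)$.
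\end{proof}

\subsection{Genericity of solutions}
A \emph{period} is a function $u\mapsto\int u^*\theta$, where $\theta$ is a 2-form with compact support in $X\setminus\overline N$. A function is \emph{elementary} on a subset of $\bZ_T$ if it agrees there with a smooth function of $t$ and finitely many periods.

\begin{proposition}\label{p:generic}
Let $(\mu,e^*)$ be a perturbation datum, and let $\kappa\colon T\to[0,1]$ be smooth and zero on $\partial T$. Let $A\subset\K$ be a subset covered by $\mu$ on which $\kappa>0$. Suppose that either
\begin{itemize}
\item[(a)] each $\mu_i$ agrees on $A$ with a topological function, or
\item[(b)] each $\mu_i$ is elementary near each point of $A$.
\end{itemize}
Then the following holds for a residual set of $e\in E$. If $u\in A$ is a solution of $(\mu,e^*+\kappa e)$ whose ghosts all lie over degenerate points, then $u$ has no degenerate points, hence is bare, and has at most $\dim T$ crossings. If it has no crossing, it is 0-generic.

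In case {\rm (b)}, moreover, $u$ is transversely cut out, and if its domain is smooth then its crossing is transverse.
\end{proposition}

\begin{proof}
Let $u$ be such a solution, for some $e$, and put $I=\{i:\mu_i(u)>0\}$. The ghosts of $u$ are holomorphic, hence constant. Near every point of $\Sigma$ the map $v$ is holomorphic or an immersion, and every component contains a sheet. So $v$ is smooth, and its fibers are finite by unique continuation.

Choose finitely many non-ordinary points $x$, including the images of all nodes and ghosts, and let $P$ be the union of their fibers. Let $Y$ record that the points of each fiber have a common image, whether that image is in $L$, and the rank of the branch directions. Then $v$, together with
\[c_i=\mu_i(u)\,(e_i^*+\kappa e_i),\]
is a point of a space $\cT$ as above. Suppose there are $m$ branch directions at $x$. Before the rank condition is imposed, $x$ contributes to $\dim P-\codim Y$ the amount
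\[
6-4m\quad\text{if }x\notin L,\qquad\qquad 3-2m\quad\text{if }x\in L.
\]
For $m=1$, vanishing of the direction has codimension $6$, respectively $3$. For $m=2$ and $x\in L$, dependence of the directions says that a real $3\times2$ matrix has rank at most one, which has codimension at least $2$. Thus a crossing contributes $-1$, and a degenerate point at most $-2$.

Now fix the topological type of the ghosts and nodes over the chosen points, and the way they are attached along $P$. Then a point of $\cT$ determines $u^\sharp$ up to homeomorphism, and $u^\sharp$ depends on it in a locally Lipschitz way. \emph{The complex structures of the ghosts do not enter.} So in case (a), $\mu_i$ is given by a locally Lipschitz function on $\cT$. In case (b) it is given by a $C^2$ function. Restrict to the open subset of $\cT$ where these functions and $\kappa$ are positive, and define
\[
\Phi=\Bigl(\frac{c_i}{\kappa\mu_i}-\frac{e_i^*}{\kappa}\Bigr)_{i\in I}.
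\]
At the point given by $u$, the value of $\Phi$ is $(e_i)_{i\in I}$.

Countably many such maps $\Phi$ account for all $u$ and all choices above. By Lemmas \ref{l:universal} and \ref{l:sard}, a residual set of $e$ avoids the images of all those of negative index. Since $\dim T\le1$, this excludes degenerate points and allows at most $\dim T$ crossings. With no crossing, $u$ has smooth domain, is injective, has $\partial_Ju\ne0$, and has interior disjoint from $L$. Being locally holomorphic or immersed, it is an immersion, and so it is 0-generic.

In case (b), each $\Phi$ is a $C^2$ Fredholm map of index at most one. By the Sard--Smale theorem \cite{Smale}, we may also assume that $e$ gives a regular value of each. This says that the linearized equation, together with the jet condition, is onto. The terms with $i\notin I$ do not affect the linearization, because $\mu_i\ge0$ has a minimum at $u$. Taking $P$ empty gives transversality at smooth domains. Taking $P$ to be the fiber of a crossing gives transversality of the crossing. If the crossing is a node, it gives transversality along the nodal stratum: the operator on the weighted spaces has the same index and, by removal of singularities, the same kernel.
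\end{proof}

\section{Ghost bubble censorship}

When $L$ is locally fixed by an anti-holomorphic involution, the following result is due to Ekholm and Shende \cite{SOB}, \cite[Theorem 1.1]{ghost}. The mechanism is familiar from these works, their predecessors, and algebraic geometry (see \cite{RS}): a forming ghost carries a meromorphic function with simple poles at the attaching points. We give a direct proof.

\begin{theorem}\label{t:censor}
Let bare maps $u_n$ converge to $u$ in $\bZ_T$, and let $G$ be a connected component of the union of the ghosts of $u$. Suppose the $u_n$ are holomorphic over a fixed neighborhood of $u(G)$. Then $u(G)$ is a degenerate point.
\end{theorem}

\subsection{Estimates on necks}
Call a locally Lipschitz map $w$ from a Riemann surface to $\C^3$ \emph{almost holomorphic} if $dw\circ j=\mathsf J\circ dw$ almost everywhere. Here $\mathsf J$ is a family of linear complex structures on $\R^6$, parameterized by the surface, such that
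\[
|\mathsf J-J_{\rm std}|\le\epsilon_0,\qquad \diam\mathsf J(Y)\le C_0\diam w(Y)\quad\text{for all connected sets }Y.
\]
The constant $C_0$ is fixed, and $\epsilon_0$ is a small universal constant. The condition is preserved by translations of $\C^3$ and by dilations with factor at least $1$. In this subsection $\dbar$ is the standard operator, so $|\dbar w|\le C|\mathsf J-J_{\rm std}|\,|dw|$.

Let $f\colon\C\to\C^3$ be Lipschitz and constant near infinity. The Calder\'on--Zygmund inequality $\|df\|_{L^p}\le C_p\|\dbar f\|_{L^p}$ shows that, for $p=2$ and $p=8$,
\begin{equation}\label{eq:CZ}
|\dbar f|\le C\epsilon_0|df|+\varphi\quad\Longrightarrow\quad\|df\|_{L^p}\le C\|\varphi\|_{L^p}.
\end{equation}
We apply this to maps obtained from $w$ by cutting off to constants.

There are two standard consequences for uniformly bounded almost holomorphic maps. First, cutting off in a disk and taking $p=8$ shows that they are equicontinuous on compact sets, and that their local oscillation is controlled by the local $L^2$ norm of $dw$. Second, on a cylinder $[-R,R]\times S^1$, let $\mathcal E(s)$ be the energy on $[-s,s]\times S^1$. Cut off to the mean values on the two adjacent unit cylinders. The case $p=2$ bounds $\mathcal E(R-1)$ and, with Poincar\'e's inequality, gives $\mathcal E(s)\le C(\mathcal E(s+1)-\mathcal E(s))$. So the energy, and hence the oscillation, on $[-s,s]\times S^1$ decays exponentially in $R-s$. Consequently a bounded sequence on degenerating domains has a subsequence which converges uniformly, also across the nodes.

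\begin{lemma}\label{l:neck}
Let $0<q_n\le\delta_n$, with $q_n\to0$ and $q_n/\delta_n\to\tau$. Let $w_n$ be almost holomorphic on $\{q_n\le|z|\le1\}$, with $w_n(q_n)=0$ and $|w_n|\le\delta_n$ for $|z|\le2q_n$. Suppose that $w_n-w_n(1)$ converges locally uniformly on $\{0<|z|\le1\}$ to a map of the form $c+az+o(|z|)$. Then, locally uniformly in $|\zeta|\ge1$,
\[
\limsup_{n\to\infty}\,\bigl|w_n(q_n\zeta)/\delta_n-\tau a\zeta\bigr|\le C|\zeta|^{3/4},
\]
provided $\mathsf J_n(q_n)\to J_{\rm std}$.
\end{lemma}

\begin{proof}
After linear changes of coordinates tending to the identity, $\mathsf J_n(q_n)=J_{\rm std}$. We drop the index $n$. Cut $w$ off to $0$ across $q\le|z|\le2q$, and to $w(1)$ across $\frac12\le|z|\le1$. This gives a map $f$ on $\C$. It satisfies the hypothesis of \eqref{eq:CZ} with $\varphi=C\delta/q$ on the first annulus, $\varphi=C$ on the second, and $\varphi=0$ elsewhere. With Morrey's inequality we obtain
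\[
\|df\|_{L^8}\le CM,\qquad |w(z)|\le CM|z|^{3/4},\qquad\text{where } M=1+\delta q^{-3/4}.
\]
Along a subsequence with $\delta\ge q^{3/4}$ we have $\tau=0$, and this is the assertion.

Suppose then that $\delta\le q^{3/4}$. Now $|\mathsf J(z)-J_{\rm std}|\le C|z|^{3/4}$, so we can write $\dbar f=g_1+g_2$ as follows. The term $g_1$ is supported in $\D$, with $|z|^{-3/4}g_1$ bounded in $L^8$. The term $g_2$ is supported in $|z|\le2q$, with $|g_2|\le C\delta/q$. Since $f(0)=0$, the Cauchy--Pompeiu formula gives
\[
f(z)=\frac1\pi\int_\C(g_1+g_2)(\eta)\Bigl(\frac1{z-\eta}+\frac1\eta\Bigr)dA(\eta).
\]
The contribution of $g_2$ is $O(\delta)$. For $g_1$, write the kernel as
\[
-\frac z{\eta^2}+\frac{z^2}{\eta^2(z-\eta)}.
\]
The function $|\eta|^{-5/4}$ lies in $L^{8/7}(\D)$. By scaling, $|\eta|^{-5/4}|z-\eta|^{-1}$ has norm $C|z|^{-1/2}$ in $L^{8/7}(\C)$. H\"older's inequality therefore gives
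\[
|f(z)-a_nz|\le C(\delta+|z|^{3/2}),
\]
with $a_n$ bounded. Since $\delta\to0$, comparison with the limit map shows that $a_n\to a$. Now put $z=q\zeta$ and divide by $\delta\ge q$.
\end{proof}

\subsection{Proof of Theorem \ref{t:censor}}
The map $u$ is holomorphic near $G$, so $u(G)$ is a point $x$. Suppose $x$ is not degenerate. Restrict $u$ to a small neighborhood of $G$, and $u_n$ to the corresponding part of its domain. Use coordinates centered at $x$ in which $J(x)=J_{\rm std}$. The maps are then almost holomorphic.

If $G$ has boundary or an elliptic node, choose the coordinates so that $L=\R^3$ and $J_{t_n}=J_{\rm std}$ along $L$; they depend on $n$ and converge. Double the domains, and extend the maps and $\mathsf J$ by reflection. The doubled maps are almost holomorphic, because a connected set which meets both halves contains a point mapped to $\R^3$.

In either case, $G$ is now a closed connected curve with $m$ disks attached, and it is stable when the attaching points are marked. The derivatives of $u$ at the centers of the disks are among the branch directions at $x$. So they are linearly independent, and $m\le2$. A tree of spheres with at most two marked points is unstable. The following claim, with $H=G$, thus gives a contradiction.

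\smallskip
\noindent\emph{Claim.} Let $H\subset G$ be a connected union of components, meeting the rest of the curve in nodes $p_1,\dots,p_m$. Let $z$ be a coordinate on the branch at $p_l$ which is not in $H$. Suppose that on this branch some rescalings $(u_n-c_{n,l})/r_{n,l}$, with $0<r_{n,l}\le1$, converge locally uniformly on $\{0<|z|\le1\}$ to a map $c_l+a_lz+o(|z|)$. If $a_1,\dots,a_m$ are linearly independent, then $H$ is a tree of spheres.
\smallskip

We use induction on the number of components of $H$, and pass to subsequences freely. The neck at $p_l$ is given by $z=q_{n,l}\zeta$, where $1/\zeta$ is a coordinate on $H$ at $p_l$. After rotating $z$ we have $q_{n,l}\ge0$. Let $H_n$ be the part of the domain of $u_n$ corresponding to $H$, cut at $|\zeta|=2$ in those necks where $q_{n,l}>0$. There is at least one such neck, since otherwise $H_n$ would consist of ghosts of $u_n$. Choose $c_n\in u_n(H_n)$ and put
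\[
\delta_n=\max\{\diam u_n(H_n),\ r_{n,1}q_{n,1},\dots,r_{n,m}q_{n,m}\},\qquad
\tau_l=\lim\frac{r_{n,l}q_{n,l}}{\delta_n},\qquad f_n=\frac{u_n-c_n}{\delta_n}.
\]
Then $0<\delta_n\to0$.

Apply Lemma \ref{l:neck}, with $\delta_n/r_{n,l}$ in place of $\delta_n$, to each neck with $q_{n,l}>0$. It shows that the $f_n$ are bounded on compact subsets of $H\setminus\{p_l\}$. They therefore converge there, and uniformly on $H_n$, to a map $f$. This map is holomorphic, since $\mathsf J_n\to J_{\rm std}$. Near $p_l$ we have $f=\tau_la_l\zeta+O(|\zeta|^{3/4})$. So $f$ is meromorphic on $H$, with at most a simple pole at $p_l$, whose coefficient is $\tau_la_l$.

If all $\tau_l$ were zero, $f$ would be constant, while $\diam f_n(H_n)=1$ for large $n$. So we may assume $\tau_1\ne0$. Choose a linear functional $\ell$ with $\ell(a_1)=1$ and $\ell(a_l)=0$ for $l>1$. Then $\ell\circ f$ has exactly one pole, which is simple. It therefore maps the component $H_1$ containing $p_1$ isomorphically onto $\mathbb P^1$, and is constant on every other component.

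It follows that each connected component $H'$ of $\overline{H\setminus H_1}$ meets $H_1$ in a single point $p$. The derivative of $f|_{H_1}$ at $p$ is non-zero, and lies in the span of the $a_l$ with $p_l\in H_1$. It is thus independent of the $a_l$ with $p_l\in H'$. So $H'$ satisfies the hypothesis of the claim, with the rescalings $f_n$ at the node $p$. By induction each $H'$ is a tree of spheres, and hence so is $H$. \qed

\begin{corollary}\label{c:censor}
Every ghost of a map in $\K$ lies over a degenerate point. Hence the conclusions of Proposition \ref{p:generic} hold for all solutions in $A$.
\end{corollary}

\begin{proof}
Let $u$ be a limit of bare solutions $u_n$ of equations \eqref{eq:thick}. We may assume that $I=\{i:\rho_i(u_n)>0\}$ does not depend on $n$. For $i\in I$ we have $u\in\operatorname{supp}\rho_i\subset\bU_{B_i}$, so the ghosts of $u$ miss the closed box $B_i$. The $u_n$ are holomorphic over the complement of these boxes, and Theorem \ref{t:censor} applies.
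\end{proof}

\section{Main results}\label{sec:main}

If all solutions of $(\mu,e)$ in $\K$ are bare, then the bare solutions form a closed subset of $\K$, and so are compact. We achieve this first with $\mu=\rho$, and then smooth the cutoffs.

\subsection{Smoothing the cutoffs}

\begin{lemma}\label{l:open}
Let $A$ be a neighborhood in $\K$ of the set of solutions of $(\mu,e)$ in $\K$. There is $\epsilon>0$ such that $A$ contains every $u\in\K$ which solves \eqref{eq:thick} with $|c_i-\mu_i(u)e_i(t)|<\epsilon$. In particular, $A$ contains the solutions in $\K$ of all data uniformly close to $(\mu,e)$.
\end{lemma}

\begin{proof}
The set $\K$ is compact and $\nu_i$ is continuous on $\operatorname{supp}\rho_i$. So a sequence of such maps with $\epsilon\to0$ has a subsequence converging to a solution of $(\mu,e)$.
\end{proof}

Say that $u$ is \emph{embedded outside $N$} if it is bare, maps its nodes into $N$, and is an injective immersion on $u^{-1}(X\setminus N)$. This is an open condition, and by (F1) the periods are sc-smooth where it holds.

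\begin{lemma}\label{l:smooth}
Let $A\subset\K$ be a compact set of maps embedded outside $N$. Then each $\rho_i$ is a uniform limit of sc-smooth functions $\tilde\rho_i\colon\bZ_T\to[0,1]$ which vanish wherever $\rho_i$ does and are elementary on a neighborhood of $A$.
\end{lemma}

\begin{proof}
For $u\in A$, the periods determine the embedded surface $u(S)\setminus\overline N$. Together with $t$ they therefore determine $\rho_i(u)$, by Lemma \ref{l:system}(1). By the Stone--Weierstrass theorem, some polynomial in $t$ and the periods is $\epsilon$-close to $\rho_i$ on $A$, and hence near $A$. Near any other point, $\rho_i$ is $\epsilon$-close to a constant. An sc-smooth partition of unity gives a function $g$ with $|g-\rho_i|<\epsilon$ which equals the polynomial near $A$. Take $\tilde\rho_i=\psi\circ g$, where $\psi\colon\R\to[0,1]$ is smooth, vanishes on $(-\infty,\epsilon]$, and is $2\epsilon$-close to the identity on $[-\epsilon,1+\epsilon]$.
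\end{proof}

\subsection{Perturbations for bare curves}
In this subsection $T$ is a point.

\begin{definition}\label{def:admissible}
A perturbation datum $(\mu,e)$ for a system, and the multi-section $\lambda_{\mu,e}$, are \emph{admissible} if:
\begin{enumerate}
\item $\mu$ is sc-smooth and covers $\K$;
\item there is an open set $O$ of 0-generic maps, on which $\mu$ is elementary, that contains the solutions in $\K$ of $(s\rho+(1-s)\mu,e)$ for all $s\in[0,1]$;
\item the bare solutions of $(\mu,e)$ are transversely cut out.
\end{enumerate}
\end{definition}

By (2) with $s=0$, the bare solutions of an admissible datum are 0-generic and form a compact set.

\begin{theorem}\label{t:zero}
Every system has admissible data with $e$ arbitrarily small.
\end{theorem}

\begin{proof}
Apply Proposition \ref{p:generic}(a) and Corollary \ref{c:censor} on all of $\K$, with $\mu=\rho$, $e^*=0$, and $\kappa=1$. This gives a small $e$ such that all solutions of $(\rho,e)$ in $\K$ are 0-generic. Let $A$ be a compact neighborhood of them in $\K$, consisting of 0-generic maps. Choose $\tilde\rho$ close to $\rho$ by Lemma \ref{l:smooth}; it covers $\K$. Then choose $\tilde e$ close to $e$ by Proposition \ref{p:generic}(b). By Lemma \ref{l:open}, $A$ contains the solutions in $\K$ of $(s\rho+(1-s)\tilde\rho,\tilde e)$ for all $s$. So $(\tilde\rho,\tilde e)$ is admissible.
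\end{proof}

\begin{remark}
If all bare $J$-holomorphic maps in $\bZ$ are already 0-generic and transversely cut out, the proof works with $e=\tilde e=0$. Indeed, for $u\in\M\cap\K$ the map $v$ is then 0-generic, so $u=v$ by Corollary \ref{c:censor}. In that case the zero section is admissible.
\end{remark}

\subsection{One-parameter families}

\begin{theorem}\label{t:one}
Admissible multi-sections for $J_0$ and $J_1$ are joined by a path $J_t$ and an $\mathrm{sc}^+$ family of multi-sections of the form \eqref{eq:lambda}, with the following properties.
\begin{enumerate}
\item The bare solutions form a compact set and are transversely cut out. Each is 0-generic, or has no degenerate point and one crossing, which is transverse.
\item A bare map solves a branch of the equation if and only if its normalization does.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that the given data $(\mu^0,e^0)$ and $(\mu^1,e^1)$ belong to the two ends of one system over $[0,1]$, which is independent of $t$ on $[0,\frac13]$ and on $[\frac23,1]$. Let $O^0$ and $O^1$ be their open sets from Definition \ref{def:admissible}.

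Choose a smooth $\kappa\colon[0,1]\to[0,1]$ which is $0$ near the endpoints and $1$ on $[\frac14,\frac34]$. Let $e^*(t)$ move along the segment from $e^0$ to $e^1$ while $t$ crosses $[\frac13,\frac23]$. Put
\[
\mu=\kappa\rho+(1-\kappa)\mu^*,\qquad\text{where $\mu^*=\mu^0$ for $t<\tfrac12$ and $\mu^*=\mu^1$ otherwise.}
\]
The solutions in $\K$ of $(\mu,e^*)$ lie in $O^0$ for $t\le\frac14$, and in $O^1$ for $t\ge\frac34$. By Lemma \ref{l:open}, the same holds for $(\mu,e^*+\kappa e)$ when $e$ is small. Choose such an $e$ for which Proposition \ref{p:generic}(a) holds over $[\frac14,\frac34]$. By Corollary \ref{c:censor}, all solutions in $\K$ are then embedded outside $N$.

Let $A$ be a compact neighborhood of these solutions in $\K$. We take it to consist of maps embedded outside $N$, and to lie in $O^0$ for $t\le\frac14$ and in $O^1$ for $t\ge\frac34$. Choose $\tilde\rho$ close to $\rho$ by Lemma \ref{l:smooth}. Then
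\[\tilde\mu=\kappa\tilde\rho+(1-\kappa)\mu^*\]
is sc-smooth, covers $\K$, and is elementary near each point of $A$. Choose $\tilde e$ close to $e$ by Proposition \ref{p:generic}(b), applied to $A\cap\{\kappa>0\}$. The family is given by the datum $(\tilde\mu,e^*+\kappa\tilde e)$.

By Lemma \ref{l:open}, its solutions in $\K$ lie in $A$. So they are bare, and the bare solutions form a compact set. The rest of (1) follows from Proposition \ref{p:generic} where $\kappa>0$, and from admissibility where $\kappa=0$. For a crossing which is a node we also use (2), which we now prove.

By what we have shown, a bare solution has neither interior nodes nor interior double points. So (2) concerns only boundary nodes, and only $t\in[\frac14,\frac34]$, since elsewhere the bare solutions are 0-generic. There $\mu=\rho$ and $\tilde\mu=\tilde\rho$. Let $u$ be a bare solution, and let $u'\in\bZ_T$ differ from it by a boundary node. By Lemma \ref{l:system}(2), $\rho(u')=\rho(u)$, and $u'$ solves \eqref{eq:thick} with
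\[c_i=\tilde\rho_i(u)(e_i^*+\tilde e_i).\]
In particular $u'\in\K$. These $c_i$ are close to $\rho_i(u')(e_i^*+e_i)$, so $u'\in A$ by Lemma \ref{l:open}. Since $u$ and $u'$ have the same periods and $\tilde\rho$ is elementary on $A$, we get $\tilde\rho(u')=\tilde\rho(u)$. Thus $u'$ solves the same branch as $u$.

In general, choose a path $J_t$ which is constant on $[0,\frac25]$ and on $[\frac35,1]$. If the two ends use different neighborhoods $N$ or auxiliary norms, intersect the former and interpolate the latter. Multiply the cutoffs of the first system by a smooth function of $t$ with values in $[0,1]$, which is $1$ on $[0,\frac13]$ and positive exactly on $[0,\frac25)$. Treat the second system symmetrically. By Lemma \ref{l:cutoff}, we can cover the rest of $\M$ by finitely many further cutoffs, supported over $(\frac13,\frac23)$. For small $r$ this is a system of the kind considered above.

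By Theorem \ref{t:zero}, each of the two original systems has an admissible datum with $|e_i|<r$. It remains admissible for the smaller radius $r$, since decreasing the radius shrinks $\K$. Now apply the first part three times: to the first system, constant in $t$, then to the new system, and then to the second system. The three families are constant near their endpoints, so they can be concatenated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorems \ref{t:zero} and \ref{t:one} with $\chi_{\min}-1$ in place of $\chi_{\min}$, and restrict to $\bZ$. It remains only to see that the family has finitely many bare solutions with a crossing. The bare nodal solutions form a compact set, which is discrete by transversality along the nodal stratum, and hence finite. A smooth solution with a crossing and $\chi\ge\chi_{\min}$ is the normalization of one of these, by Theorem \ref{t:one}(2).
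\end{proof}

\begin{thebibliography}{99}

\bibitem{CM} K.~Cieliebak and K.~Mohnke, \emph{Symplectic hypersurfaces and transversality in Gromov--Witten theory}, J. Symplectic Geom. 5 (2007), 281--356.

\bibitem{DW} A.~Doan and T.~Walpuski, \emph{Counting embedded curves in symplectic 6-manifolds}, Comment. Math. Helv. 98 (2023), 693--769.

\bibitem{Duren} P.~Duren, \emph{Harmonic mappings in the plane}, Cambridge University Press, 2004.

\bibitem{bare} T.~Ekholm and V.~Shende, \emph{Counting bare curves}, arXiv:2406.00890.

\bibitem{ghost} T.~Ekholm and V.~Shende, \emph{Ghost bubble censorship}, arXiv:2212.05835.

\bibitem{SOB} T.~Ekholm and V.~Shende, \emph{Skeins on branes}, arXiv:1901.08027.

\bibitem{FO} K.~Fukaya and K.~Ono, \emph{Arnold conjecture and Gromov--Witten invariant}, Topology 38 (1999), 933--1048.

\bibitem{Gerstenberger} A.~Gerstenberger, \emph{Geometric transversality in higher genus Gromov--Witten theory}, arXiv:1309.1426.

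\bibitem{HWZ-GW} H.~Hofer, K.~Wysocki, and E.~Zehnder, \emph{Applications of polyfold theory I: the polyfolds of Gromov--Witten theory}, Mem. Amer. Math. Soc. 248 (2017).

\bibitem{HWZ} H.~Hofer, K.~Wysocki, and E.~Zehnder, \emph{Polyfold and Fredholm theory}, Springer, 2021.

\bibitem{Ionel} E.-N.~Ionel, \emph{Genus 1 enumerative invariants in $\mathbb P^n$ with fixed $j$ invariant}, Duke Math. J. 94 (1998), 279--324.

\bibitem{IS} S.~Ivashkovich and V.~Shevchishin, \emph{Gromov compactness theorem for $J$-complex curves with boundary}, Int. Math. Res. Not. (2000), 1167--1206.

\bibitem{Jemison} M.~Jemison, \emph{Polyfolds of Lagrangian Floer theory in all genera}, Ph.D. thesis, Princeton University, 2020.

\bibitem{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, second edition, American Mathematical Society, 2012.

\bibitem{Niu} J.~Niu, \emph{Refined convergence for genus-two pseudo-holomorphic maps}, Ph.D. thesis, Stony Brook University, 2016.

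\bibitem{OZ} Y.-G.~Oh and K.~Zhu, \emph{Embedding property of $J$-holomorphic curves in Calabi--Yau manifolds for generic $J$}, arXiv:0805.3581.

\bibitem{RS} F.~Rezaee and M.~Swaminathan, \emph{An obstruction to smoothing stable maps}, arXiv:2407.01845.

\bibitem{Smale} S.~Smale, \emph{An infinite dimensional version of Sard's theorem}, Amer. J. Math. 87 (1965), 861--866.

\bibitem{Xu} G.~Xu, \emph{Reduced Gromov--Witten invariants without ghost bubble censorship}, arXiv:2604.13209.

\bibitem{Zinger-reduced} A.~Zinger, \emph{Reduced genus-one Gromov--Witten invariants}, J. Differential Geom. 83 (2009), 407--460.

\bibitem{Zinger-sharp} A.~Zinger, \emph{A sharp compactness theorem for genus-one pseudo-holomorphic maps}, Geom. Topol. 13 (2009), 2427--2522.

\end{thebibliography}

\end{document}
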